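\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\fw}{\overrightarrow{C}}
\newcommand{\bw}{\overleftarrow{C}}

\begin{document}

\title[Strongly regular graphs are Hamiltonian]{Connected strongly regular graphs other than the Petersen graph are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Brouwer and Haemers that every connected strongly regular graph except the Petersen graph has a Hamiltonian cycle. Pyber had proved this for sufficiently large graphs. Our main tool is an elementary hamiltonicity criterion with small explicit constants.

We also deduce from a theorem of Brada\v{c} and Janzer that only finitely many connected distance-regular graphs of any given diameter are non-Hamiltonian, as conjectured by Pyber.
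\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a $k$-regular graph on $v$ vertices, neither complete nor empty. We say that $G$ is \textit{strongly regular} with parameters $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbours when they are adjacent and $\mu$ common neighbours when they are not.

The Petersen graph, whose parameters are $(10,3,0,1)$, has no Hamiltonian cycle. Brouwer and Haemers~\cite{BH2} conjectured that there is no other connected example, and they verified this for $v\le 98$. Pyber~\cite{Py} proved the conjecture for $v>N$, where $N$ is an enormous constant. He showed that, outside three well understood families, connected strongly regular graphs satisfy the eigenvalue condition for hamiltonicity of Krivelevich and Sudakov~\cite{KS}.

That condition has since been greatly relaxed by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DM}, by Brada\v{c} and Janzer~\cite{BJ} and by M\"uyesser~\cite{Mu}. These theorems also involve large constants, so they leave the graphs of intermediate size untouched. In another direction, Du and Yao~\cite{DY1,DY2} recently proved the conjecture for graphs whose automorphism group is a primitive group of rank $3$ with classical socle.

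We prove the conjecture in full.

\begin{thmm}\label{th:main}
Every connected strongly regular graph other than the Petersen graph is Hamiltonian.
\end{thmm}

In particular this settles the question for all graphs of rank $3$. The theorem also covers graphs whose existence is undecided, such as a graph with parameters $(99,14,1,2)$ or a Moore graph of degree $57$. The proof uses no computer, and the result of~\cite{BH2} is needed for a single parameter set, $(56,10,0,2)$.

A \textit{$(p,q)$-hole} in a graph is a pair of disjoint vertex sets, of sizes $p$ and $q$, with no edge between them. These are the bipartite holes of McDiarmid and Yolov~\cite{MY}. We write $N(s)$ for the set of neighbours of a vertex $s$. The heart of the paper is the following criterion, which applies to arbitrary graphs.

\begin{thmm}\label{th:crit}
Let $a,\ell,n$ be positive integers with $n>2\ell$, and let $G$ be a $(2a+1)$-connected graph with the following properties.
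\begin{itemize}
\item[(i)] If $I$ is an independent set of size $a$ and a neighbour $s'$ is chosen for each $s\in I$, then $\bigl|\bigcup_{s\in I}(N(s)\setminus\{s'\})\bigr|\ge n$.
\item[(ii)] $G$ has no $(\ell+1,\ell+2)$-hole.
\item[(iii)] $G$ has no $(n-2\ell,\,n-\ell)$-hole and no $(n-2\ell+1,\,n-\ell-1)$-hole.
\end{itemize}
Then $G$ is Hamiltonian.
\end{thmm}

For example, taking $n=3\ell+1$ we see that a $(2a+1)$-connected graph without $(\ell+1,\ell+2)$-holes is Hamiltonian if every independent $a$-set has more than $3\ell+a$ neighbours. Earlier criteria combining expansion with the absence of large holes were given in~\cite{HKS} and~\cite{DM}. They apply to much sparser graphs than Theorem~\ref{th:crit}, whose advantage is that its constants are small.

Theorem~\ref{th:crit} is our tool for $\mu\ge2$. For $\mu=1$ we construct a Hamiltonian cycle directly.

Pyber~\cite[Conjecture 1]{Py} also conjectured that all but finitely many connected distance-regular graphs are Hamiltonian, and he proposed the case of fixed diameter as a weaker problem~\cite[Conjecture 3.1]{Py}. The stronger conjecture remains open. The weaker one is a short consequence of the work of Brada\v{c} and Janzer, as we show in the last section.

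\begin{thmm}\label{th:drg}
There is an absolute constant $K$ such that every connected distance-regular graph of diameter $d\ge2$ and degree $k\ge d^K$ is Hamiltonian. Hence for each $d$ there are only finitely many non-Hamiltonian connected distance-regular graphs of diameter $d$.
\end{thmm}

\section{A general criterion}\label{sec:one}

In this section we prove Theorem~\ref{th:crit}. We begin as in the proof of the Chv\'atal--Erd\H{o}s theorem~\cite{CE}, with a longest cycle and an independent set $S$ on it. We then choose two arcs of the cycle and divide the neighbours of $S$ into three types according to their position. Exchanges of edges, in the spirit of P\'osa's rotations~\cite{Po}, show that each type gives rise to a hole.

Throughout the section $G$ satisfies the hypotheses of Theorem~\ref{th:crit} and is assumed not to be Hamiltonian. Fix a longest cycle $C$ and an orientation of it. We use the same letter for its vertex set. For $z\in C$ let $z^+$ and $z^-$ be the successor and the predecessor of $z$. For $z\notin C$ put $z^+=z^-=z$. Thus $z\mapsto z^+$ and $z\mapsto z^-$ are permutations of $V(G)$, and we denote the images of a set $X$ by $X^+$ and $X^-$. The path from $y$ to $z$ along $C$ is written $y\fw z$ if it follows the orientation and $y\bw z$ if it goes against it. It is a single vertex if $y=z$.

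Let $H$ be a component of $G-C$, let $x$ be a vertex of $H$, and let $Y$ be the set of vertices of $C$ with a neighbour in $H$. For distinct $y,y'\in Y$ let $yHy'$ denote a path from $y$ to $y'$ whose interior is non-empty and lies in $H$.

Since $C$ is longest, $Y$ contains no two consecutive vertices. So no vertex of $Y^+$ has a neighbour in $H$, and $Y$ separates $H$ from $Y^+$. It follows that $|Y|\ge 2a+1$. For distinct $s,t\in Y^+$ the path
\begin{equation}\label{eq:path}
s\fw t^-Hs^-\bw t
\end{equation}
has more vertices than $C$, and therefore $Y^+$ is independent.

Fix a set $S\subseteq Y^+$ of size $2a+1$, and let $N(S)$ be the set of vertices with a neighbour in $S$. We have seen that $N(S)$ is disjoint from $Y^+$ and from $H$. Hence $N(S)^-$ is disjoint from $Y$ and from $H$, and so
\begin{equation}\label{eq:x}
x\notin N(S)^-\quad\text{and $x$ has no neighbour in $N(S)^-$.}
\end{equation}

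\begin{lem}\label{lem:switch}
Let $s,t\in S$ be distinct, and let $z\in N(s)$ and $w\in N(t)$. In the statements below the listed vertices are assumed to be distinct and to occur on $C$ in the given cyclic order.
\begin{itemize}
\item[(i)] The vertices $z^-$ and $w^-$ are distinct and non-adjacent if the order is $(s,z,t,w)$, $(s,w,t,z)$, $(s,w,z,t)$ or $(s,t,z,w)$. The same holds if $z\notin C$ and the order is $(s,t,w)$, and also if $z,w\notin C$.
\item[(ii)] Suppose that $z\ne s^-$. Then $z^+$ and $w^-$ are non-adjacent if the order is $(z,s,t,w)$ or $(z,s,w,t)$. The same holds if $w\notin C$ and the order is $(z,s,t)$.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $z,w\notin H$. If $z,w\notin C$ and these vertices are equal or adjacent, then they close the path \eqref{eq:path} to a cycle longer than $C$. In the other cases of (i) we have $z\ne w$, and hence $z^-\ne w^-$. An edge $z^-w^-$ would give the following cycles.
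\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\qquad}l}
(s,z,t,w) & s\fw z^-,\ w^-\bw t,\ w\fw s^-Ht^-\bw z,\ s\\
(s,w,t,z) & s\fw w^-,\ z^-\bw t,\ w\fw t^-Hs^-\bw z,\ s\\
(s,w,z,t) & s\fw w^-,\ z^-\bw w,\ t\fw s^-Ht^-\bw z,\ s\\
(s,t,z,w) & s\fw t^-Hs^-\bw w,\ t\fw z^-,\ w^-\bw z,\ s\\
(s,t,w),\ z\notin C & s\fw t^-Hs^-\bw w,\ t\fw w^-,\ z,\ s
\end{array}
\]
In (ii) the assumption $z\ne s^-$ ensures that $z^+$ lies strictly between $z$ and $s$. An edge $z^+w^-$ would give the following cycles.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\qquad}l}
(z,s,t,w) & s\fw t^-Hs^-\bw z^+,\ w^-\bw t,\ w\fw z,\ s\\
(z,s,w,t) & s\fw w^-,\ z^+\fw s^-Ht^-\bw w,\ t\fw z,\ s\\
(z,s,t),\ w\notin C & s\fw t^-Hs^-\bw z^+,\ w,\ t\fw z,\ s
\end{array}
\]
In each line the segments of $C$ partition its vertex set, and at least one vertex of $H$ is used. So each of these cycles is longer than $C$, a contradiction.
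\end{proof}

An \textit{arc} is a non-empty proper subset of $C$ consisting of consecutive vertices. The orientation orders it linearly. To an arc $P$ we attach three subsets of $N(S)$, which may overlap:
\begin{itemize}
\item $O(P)$ is the set of $z\in C\setminus P$ with a neighbour in $S\cap P$;
\item $B(P)$ is the set of $z$ with a neighbour $s\in S\cap P$ such that either $z\notin C$, or $z\in P$ and $z$ comes after $s$ in $P$;
\item $F(P)$ is the set of $z\in P$ with a neighbour $s\in S\cap P$ such that $z$ comes before $s$ in $P$ and $z\ne s^-$.
\end{itemize}
Together they cover $N(s)\setminus\{s^-\}$ for every $s\in S\cap P$. By hypothesis (i),
\begin{equation}\label{eq:cover}
|O(P)\cup B(P)\cup F(P)|\ge n\quad\text{whenever }|S\cap P|\ge a.
\end{equation}

\begin{lem}\label{lem:holes}
Let $P$ and $Q$ be disjoint arcs.
\begin{itemize}
\item[(i)] If $P\cup Q=C$, then $|O(P)|\le\ell$ or $|O(Q)|\le\ell$.
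\item[(ii)] We have $|B(P)|\le\ell$ or $|B(Q)|\le\ell$.
\item[(iii)] The sets $F(P)^+\cup\{x\}$ and $(B(Q)\cup F(Q))^-$ form a hole.
\end{itemize}
\end{lem}

\begin{proof}
In each part $z$ is a vertex in the set attached to $P$ and $w$ is a vertex in the set attached to $Q$. Let $s\in S\cap P$ and $t\in S\cap Q$ be neighbours of $z$ and $w$ as in the definitions.

(i) Here $s,w\in P$ and $t,z\in Q$, so the cyclic order of these vertices is one of the four listed first in Lemma~\ref{lem:switch}~(i). Thus $O(P)^-$ and $O(Q)^-$ form a hole. By \eqref{eq:x} we may add $x$ to one side. The statement follows because there is no $(\ell+1,\ell+2)$-hole.

(ii) If $z,w\in C$, the order is $(s,z,t,w)$. If only $w$ lies on $C$, the order is $(s,t,w)$, and the case where only $z$ lies on $C$ is symmetric. Lemma~\ref{lem:switch}~(i) covers these cases and the case $z,w\notin C$. So $B(P)^-$ and $B(Q)^-$ form a hole, and we conclude as in (i).

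(iii) Since $z$ comes before $s$ in $P$ and $z\ne s^-$, the successor of $z^+$ lies in $P$. As $w\notin P$, this shows that $z^+\ne w^-$. The order is $(z,s,t,w)$ or $(z,s,w,t)$ if $w\in C$, and it is $(z,s,t)$ otherwise. Now apply Lemma~\ref{lem:switch}~(ii) and \eqref{eq:x}.
\end{proof}

Lemma~\ref{lem:holes}~(i) bounds only one of two sets. By moving the arcs round the cycle we can bound both.

\begin{lem}\label{lem:rotate}
There are two disjoint arcs, each containing at least $a$ vertices of $S$, such that the set $O(\cdot)$ has size at most $\ell$ for one of them and at most $\ell+1$ for the other.
\end{lem}

\begin{proof}
Call an arc \textit{balanced} if it contains $a$ or $a+1$ vertices of $S$. The complement of a balanced arc is balanced.

We can pass between any two balanced arcs, through balanced arcs, by adding or deleting one vertex at a time. Indeed, list $S$ in cyclic order as $s_1,\dots,s_{2a+1}$, with indices modulo $2a+1$. Every balanced arc can be shrunk to an arc $s_{i+1}\fw s_{i+a}$. This arc can be extended to $s_{i+1}\fw s_{i+a+1}$ and then shrunk to $s_{i+2}\fw s_{i+a+1}$.

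Call a balanced arc $P$ \textit{light} if $|O(P)|\le\ell$. If two complementary arcs are both light, we are done. So by Lemma~\ref{lem:holes}~(i) we may assume that exactly one arc in each complementary pair of balanced arcs is light. By the previous paragraph there are then balanced arcs $P$ and $P'=P\cup\{z\}$, exactly one of which is light.

If $P$ is light, then $P$ and $C\setminus P'$ are disjoint light arcs. If $P'$ is light, then so is $C\setminus P$. In this case $O(P)\subseteq O(P')\cup\{z\}$ gives $|O(P)|\le\ell+1$, and we take $P$ and $C\setminus P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Take the two arcs given by Lemma~\ref{lem:rotate}. By Lemma~\ref{lem:holes}~(ii) we can name them $P$ and $Q$ so that $|B(P)|\le\ell$. By \eqref{eq:cover} the two sides of the hole in Lemma~\ref{lem:holes}~(iii) have sizes at least
\[
n-\ell-|O(P)|+1\qquad\text{and}\qquad n-|O(Q)|.
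\]
If $|O(P)|\le\ell+1$ and $|O(Q)|\le\ell$, we obtain an $(n-2\ell,\,n-\ell)$-hole. If $|O(P)|\le\ell$ and $|O(Q)|\le\ell+1$, we obtain an $(n-2\ell+1,\,n-\ell-1)$-hole. Either one contradicts hypothesis (iii).
\end{proof}

\section{Geodetic vs non-geodetic graphs}\label{sec:two}

In this section $G$ is a connected strongly regular graph, so that $\mu\ge1$. It is \textit{geodetic} (shortest paths are unique) exactly when $\mu=1$. We first treat the non-geodetic graphs.

Denote the eigenvalues of $G$ other than $k$ by $r\ge0$ and $-m<0$, and their multiplicities by $f$ and $g$. Let $\alpha$ be the independence number of $G$. The following standard facts can be found in~\cite{BH1}. The two inequalities in (v) are the bounds of Hoffman and Cvetkovi\'c.

\begin{prop}\label{pr:basic}
We have
\begin{itemize}
\item[(i)] $k=rm+\mu$ and $\lambda=\mu+r-m$;
\item[(ii)] $\mu v=(k-r)(k+m)$, or equivalently $\mu(v-k-1)=k(k-\lambda-1)$;
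\item[(iii)] $f=((v-1)m-k)/(r+m)$ and $g=((v-1)r+k)/(r+m)$;
\item[(iv)] $r$ and $m$ are integers, unless $G$ is a conference graph, in which case $m=(1+\sqrt{4\mu+1})/2$;
\item[(v)] $\alpha\le vm/(k+m)$, and if $r>0$ then $\alpha\le g$.
\end{itemize}
\end{prop}

We also need two classical theorems, from~\cite{BM} and~\cite{CE}.

\begin{thm}[Brouwer, Mesner]\label{th:BM}
A connected strongly regular graph of degree $k$ is $k$-connected.
\end{thm}

\begin{thm}[Chv\'atal, Erd\H{o}s]\label{th:CE}
A $k$-connected graph with at least three vertices and no independent set of size $k+1$ is Hamiltonian.
\end{thm}

The first step is to combine these theorems with eigenvalue bounds for $\alpha$, following Brouwer and Haemers~\cite{BH2}.

\begin{lem}\label{lem:reduce}
Suppose that $\mu\ge2$ and $G$ is not Hamiltonian. Then $r$ and $m$ are integers, $r\ge2$, and $\mu+1\le m\le\mu+r$.
\end{lem}

\begin{proof}
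By Theorems~\ref{th:BM} and~\ref{th:CE} and Proposition~\ref{pr:basic},
\[
k+1\le\alpha\le\frac{m(k-r)}{\mu}=\frac{k(m-1)}{\mu}+1 .
\]
Hence $m\ge\mu+1$. This excludes conference graphs, so $r$ and $m$ are integers. It also excludes $r=0$, since then $\mu=k\ge m$. The inequality $m\le\mu+r$ says that $\lambda\ge0$.

If $r=1$, then $m=\mu+1$, $k=2\mu+1$, $v=6\mu+4$ and $g=(8\mu+4)/(\mu+2)$. Now $k+1\le\alpha\le g$ reduces to $\mu^2\le\mu$, which is false.
\end{proof}

Next we estimate the quantities in Theorem~\ref{th:crit}. The bound for holes is a special case of an inequality of Haemers~\cite{Ha}; see also~\cite{CKK}. We include the short proof. Put
\[
h=\frac{(r+m)(k-r)}{2\mu}.
\]

\begin{lem}\label{lem:haemers}
If $G$ has a $(p,q)$-hole with $p,q\ge1$, then
\[
4\mu pq\le(r+m)^2(v-p-q).
\]
In particular $pq\le h^2$.
\end{lem}

\begin{proof}
Subtract $(r-m)/2$ times the identity from the adjacency matrix. The resulting matrix $M$ has eigenvalue $\theta=k-(r-m)/2$ on the constant vectors. On their orthogonal complement its eigenvalues are $\pm\rho$, where $\rho=(r+m)/2$.

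The characteristic vectors $\chi,\chi'$ of the two sides of the hole satisfy $\chi^TM\chi'=0$. Splitting off their constant parts and using the Cauchy--Schwarz inequality, we get
\[
\theta^2pq\le\rho^2(v-p)(v-q)=\rho^2pq+\rho^2v(v-p-q).
\]
Since $\theta^2-\rho^2=(k-r)(k+m)=\mu v$, the first inequality follows.

We have $v-2h=(k-r)^2/\mu$, and so $4\mu h^2=(r+m)^2(v-2h)$. If $pq>h^2$, then $p+q>2h$, and the first inequality fails.
\end{proof}

\begin{lem}\label{lem:union}
Let $k\ge3$ and $a=\lfloor(k-1)/2\rfloor$. Then hypothesis {\rm(i)} of Theorem~\ref{th:crit} holds with
\begin{equation}\label{eq:n}
n=\begin{cases}
\lceil (k^2-4)/4\rceil&\text{if }\mu=2,\\
\lceil (k-1)^2/(\mu+2)\rceil&\text{if }\mu\ge3.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We have $a$ sets of size $k-1$, any two of which share at most $\mu$ elements. Let $U$ be their union. If $\mu=2$, then
\[
|U|\ge a(k-1)-2\binom a2=a(k-a)\ge\frac{k^2-4}{4}.
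\]
In general let $d_z$ be the number of our sets containing $z$. Then $\sum d_z=a(k-1)$ and $\sum d_z^2\le a(k-1)+a(a-1)\mu$. By the Cauchy--Schwarz inequality and $2a\ge k-2$,
\[
|U|\ge\frac{(k-1)^2}{\mu+(k-1-\mu)/a}\ge\frac{(k-1)^2}{\mu+2}.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:mu2}
If $\mu\ge2$, then $G$ is Hamiltonian.
\end{prop}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:reduce} applies; in particular $k\ge8$ and $h\ge1$. Take $a$ and $n$ as in Lemma~\ref{lem:union}. By Theorem~\ref{th:BM}, $G$ is $(2a+1)$-connected.

We claim that
\begin{equation}\label{eq:ratio}
n/h<8/3.
\end{equation}
Otherwise put $\ell=\lfloor h\rfloor$. Then $n>2\ell$, $(\ell+1)(\ell+2)>h^2$ and
\[
(n-2\ell+1)(n-\ell-1)\ge(n-2\ell)(n-\ell)\ge\frac{2h}{3}\cdot\frac{5h}{3}>h^2 .
\]
By Lemma~\ref{lem:haemers} all hypotheses of Theorem~\ref{th:crit} hold, a contradiction.

For $\mu\ge3$, formula \eqref{eq:n} and the inequality $(k-1)^2\ge(k-r)(k+r-2)$ give
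\begin{equation}\label{eq:lower}
\frac nh\ge\frac{2\mu}{\mu+2}\cdot\frac{k+r-2}{r+m}.
\end{equation}
If $\mu\ge4$, the first factor is at least $4/3$. The second is at least $2$, because
\[
k+r-2-2(r+m)=(r-2)(m-1)+\mu-4\ge0.
\]
This contradicts \eqref{eq:ratio}.

Let $\mu=3$, so that $m\ge4$. Then \eqref{eq:ratio} and \eqref{eq:lower} give $r(9m-11)-20m+9<0$. For $r\ge3$ the left side is at least $7m-24>0$. Hence $r=2$.

Let $\mu=2$, so that $m\ge3$. Since $k^2-4\ge(k-r)(k+r)$, we have $n/h\ge(k+r)/(r+m)$. So \eqref{eq:ratio} gives $(3r-8)(3m-5)<22$. Hence $r\le3$ or $(r,m)=(4,3)$.

As $\mu+1\le m\le\mu+r$, eight possibilities remain.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
\mu&3&3&2&2&2&2&2&2\\
r&2&2&2&2&3&3&3&4\\
m&4&5&3&4&3&4&5&3\\ \hline
k&11&13&8&10&11&14&17&14\\
v&45&66&33&56&56&99&154&85\\
f&55/2&312/7&88/5&35&77/3&54&187/2&34
\end{array}
\]
The multiplicity $f$ is an integer in only three columns.

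For the parameters $(85,14,3,2)$ we have $n=48$ and $h=35/2$, contrary to \eqref{eq:ratio}.

For $(99,14,1,2)$ we have $n=48$, and we take $\ell=18$. By Lemma~\ref{lem:haemers} a $(p,q)$-hole satisfies $8pq\le49(99-p-q)$. This fails for $(p,q)=(19,20)$, $(12,30)$ and $(13,29)$, since
\[
3040>2940,\qquad 2880>2793,\qquad 3016>2793.
\]
So Theorem~\ref{th:crit} shows that $G$ is Hamiltonian.

Finally, $(56,10,0,2)$ are the parameters of the Gewirtz graph. This case is covered by the result of~\cite{BH2} that every connected strongly regular graph on at most $98$ vertices, other than the Petersen graph, is Hamiltonian.
\end{proof}

We turn to geodetic graphs. The vertices at distance two from a fixed vertex split into classes joined by perfect matchings, and we splice together the cycles formed by these matchings. A related idea was used for finite planes by Lazebnik, Mellinger and Vega~\cite{LMV}.

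\begin{prop}\label{pr:mu1}
If $\mu=1$ and $G$ is not the Petersen graph, then $G$ is Hamiltonian.
\end{prop}

\begin{proof}
Fix a vertex $x$. Since $\mu=1$, the graph on $N(x)$ has no induced path with three vertices, so it is a disjoint union of cliques of size $\lambda+1$. There are at least two cliques, as $G$ is connected and not complete. If $k=2$, then $G$ is a cycle. If $k=3$, then $\lambda=0$ and $v=10$, so $G$ is the Petersen graph. Assume that $k\ge4$.

Put $b=k-\lambda-1\ge k/2$. Then $b\ge3$. Indeed, otherwise $k=4$, $\lambda=1$ and $v=13$, and the $26$ edges of $G$ would be partitioned into triangles.

Taking vertices from the cliques in turn, we can list $N(x)$ as $y_1,\dots,y_k$ so that $y_i$ and $y_{i+1}$ are non-adjacent for all $i$, with indices modulo $k$. Let $V_i$ be the set of neighbours of $y_i$ at distance two from $x$. The sets $V_i$ have size $b$ and partition the vertices at distance two from $x$.

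A vertex $z\in V_i$ is not adjacent to $y_{i+1}$, so they have exactly one common neighbour. This lies in $V_{i+1}$, because the only neighbour of $z$ in $N(x)\cup\{x\}$ is $y_i$. The same argument applies with $i$ and $i+1$ interchanged. Hence the edges between $V_i$ and $V_{i+1}$ form a perfect matching $M_i$.

The union $M_1\cup\dots\cup M_k$ consists of disjoint cycles covering $V_1\cup\dots\cup V_k$. Each runs through $V_1,\dots,V_k$ in cyclic order one or more times, and so contains an edge of every $M_i$. The number $c$ of these cycles therefore satisfies $1\le c\le b\le k-1$.

\smallskip
\textit{Step 1.} For a suitable $j$ with $2\le j\le k$ and $j\equiv k\pmod2$, we insert $x,y_1,\dots,y_j$. To do this we choose disjoint edges $e_i=u_iw_{i+1}\in M_i$ for $1\le i<j$, where $u_i\in V_i$ and $w_{i+1}\in V_{i+1}$. We delete them and add the paths
\[
u_1y_1xy_jw_j\qquad\text{and}\qquad u_iy_iw_i\quad(1<i<j).
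\]
If the $e_i$ lie on different cycles, these cycles are opened into paths from $w_{i+1}$ to $u_i$ and then joined into a single cycle. There are three cases.

If $c\not\equiv k\pmod 2$, take $j=c+1$ and choose the $e_i$ on different cycles. One cycle results.

If $c\equiv k\pmod2$ and $c\ge2$, take $j=c\le k-2$ and choose the $e_i$ on different cycles. Two cycles result, and each contains an edge of $M_{j+1}$.

If $c=1$ and $k$ is odd, take $j=3\le k-2$ and any disjoint $e_1,e_2$. Deleting them leaves a path from $w_2$ to $u_2$ and a path from $w_3$ to $u_1$, which are closed into two cycles. The first path goes at least once round all the $V_i$, and the second goes from $V_3$ through $V_4,\dots,V_k$ to $V_1$. So again each cycle contains an edge of $M_{j+1}$.

\smallskip
\textit{Step 2.} For $i=j+1,j+3,\dots,k-1$ in turn, we insert $y_i$ and $y_{i+1}$. No edge of $M_i$ has been deleted so far. We choose two edges $uw,u'w'\in M_i$ with $u,u'\in V_i$, and replace them by the paths $uy_iu'$ and $wy_{i+1}w'$.

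If Step 1 left two cycles, then for $i=j+1$ we choose one edge on each, and the two cycles are merged. In every other instance we have a single cycle. Orient it. Since $b\ge3$, it traverses two edges of $M_i$ in the same direction, and after reversing it if necessary we can write it as $uw\dots u'w'\dots u$. With this choice of edges we again obtain a single cycle, namely $uy_iu'\dots wy_{i+1}w'\dots u$.

At the end we have one cycle through all vertices of $G$.
\end{proof}

Propositions~\ref{pr:mu2} and~\ref{pr:mu1} together prove Theorem~\ref{th:main}.

\section{More Hamiltonian graphs}\label{sec:three}

A connected graph is \textit{distance-regular} if for all $i,j$ the size of the intersection of the sphere of radius $i$ about $y$ with the sphere of radius $j$ about $z$ is determined by the distance between $y$ and $z$. Those of diameter two are the connected strongly regular graphs. In this section we prove Theorem~\ref{th:drg}.

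A $k$-regular graph on $v$ vertices is a \textit{$\gamma$-expander} if at least $\gamma k|X|$ edges leave every set $X$ of at most $2v/3$ vertices. It is \textit{$\varepsilon$-far from bipartite} if one has to delete at least an $\varepsilon$-fraction of its edges to make it bipartite. The following statement combines the two main theorems of~\cite{BJ}.

\begin{thm}[Brada\v{c}, Janzer]\label{th:BJ}
Let $v$ be sufficiently large and $0<\gamma,\varepsilon\le1$. Let $G$ be a $k$-regular $\gamma$-expander on $v$ vertices which is bipartite or $\varepsilon$-far from bipartite. If $k>(\gamma^{-1}\varepsilon^{-1}\log v)^{10^8}$, then $G$ is Hamiltonian.
\end{thm}

The expansion we need is provided by~\cite[Proposition 2.8]{PS}.

\begin{thm}[Pyber, Skresanov]\label{th:PS}
In a distance-regular graph of degree $k$ and diameter $d$ on $v$ vertices, at least $k|X|/(2d)$ edges leave every set $X$ of at most $v/2$ vertices.
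\end{thm}

Applying this to the smaller of $X$ and its complement, we see that such a graph is a $1/(4d)$-expander. It remains to check the second condition.

\begin{lem}\label{lem:far}
A non-bipartite distance-regular graph of diameter $d$ is $1/(2d+1)$-far from bipartite.
\end{lem}

\begin{proof}
Fix a vertex. As the graph is not bipartite, some edge has both ends at the same distance from that vertex. So there is a closed walk of odd length $L\le2d+1$.

In a distance-regular graph the number of walks of a given length between two vertices depends only on their distance. Let $c>0$ be the number of walks of length $L-1$ between two adjacent vertices, and let $e$ be the number of edges. There are $2ce$ closed walks $z_0z_1\dots z_L$ with $z_L=z_0$. A given edge occurs in a given position in $2c$ of them, so it lies on at most $2cL$ of them. A set of edges whose deletion leaves a bipartite graph meets all these walks, and hence has size at least $e/L$.
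\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:drg}]
Take $\gamma=1/(4d)$ and $\varepsilon=1/(2d+1)$. Since $v\le k^{d+1}$ and $d\ge2$, we have $\gamma^{-1}\varepsilon^{-1}\log v\le15d^3\log k$. If $K\ge10^9$ and $k\ge d^K$, then
\[
(\gamma^{-1}\varepsilon^{-1}\log v)^{10^8}\le k^{3/10}(15\log k)^{10^8}.
\]
Moreover $v>k\ge2^K$. So if $K$ is large enough, the right side is less than $k$ and $v$ is large enough for Theorem~\ref{th:BJ}. By Theorem~\ref{th:PS} and Lemma~\ref{lem:far} that theorem applies, and the graph is Hamiltonian.

It follows that a non-Hamiltonian distance-regular graph of diameter $d\ge2$ has fewer than $d^{K(d+1)}$ vertices. For $d=1$ the only exception is $K_2$.
\end{proof}

Thus the remaining case of Pyber's conjecture on distance-regular graphs is that of graphs whose diameter exceeds a fixed positive power of their degree.

\end{document}
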